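\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\clsp}{\overline{span}}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathcal F}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\TT}{\mathcal T}
\newcommand{\NT}{\mathcal{NT}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
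\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Uniqueness theorems for right tensor $C^*$-precategories]{Uniqueness theorems for Toeplitz algebras of right tensor $C^*$-precategories over left cancellative semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for a uniqueness theorem to hold for the Toeplitz algebra of an ideal $\KK$ in a right-tensor $C^*$-precategory over a left cancellative semigroup $P$. They are expressed through a Fell bundle over the group of units of $P$. We also characterise the individual representations that dominate the Fock representation. No right cancellation, least common multiples, separability or amenability is assumed.

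For right LCM semigroups this gives the optimal form of the uniqueness theorem of Kwa\'sniewski and Larsen. Their geometric condition (C) can always be replaced by the weaker condition of injectivity and Toeplitz covariance, which is necessary. Their three alternative hypotheses are special cases of a single one, asymptotic aperiodicity, and we show that this is equivalent to a completely positive version of uniqueness. Twisted semigroup algebras show that uniqueness may hold without it.
\end{abstract}

\maketitle

\section{Introduction}

Reduced Toeplitz algebras of semigroups and of product systems are generated by concrete operators on a Fock space. A uniqueness theorem recognises, by a condition on generators, the representations that retain all of this concrete algebra. The model is Coburn's theorem on non-unitary isometries. It was extended to quasi-lattice ordered groups in \cite{N}, \cite{LR}, and to $C^*$-correspondences and product systems in \cite{FR}, \cite{F}, \cite{Fle}. Kwa\'sniewski and Larsen \cite{KL1}, \cite{KL2} placed these results in the framework of right-tensor $C^*$-precategories over right LCM semigroups, which contains Fell bundles as well. In the present paper we replace the sufficient conditions in their main theorem by necessary and sufficient ones, and we remove the LCM assumption.

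Let us recall that theorem, \cite[Theorem 10.12]{KL1}. Let $\KK$ be a well-aligned ideal in a right-tensor $C^*$-precategory $\LL$ over a right LCM semigroup $P$ with group of units $P^*$. A Nica covariant representation $\Phi$ of $\KK$ generates an \emph{exotic Nica-Toeplitz algebra} if the regular representation factors as
$$
\NT_\LL(\KK)\longrightarrow C^*(\Phi(\KK))\longrightarrow \NT^r_\LL(\KK).
$$
For this it is necessary that $\Phi$ be injective and \emph{Toeplitz covariant}. The theorem says that a stronger, spatial condition (C) is sufficient, provided one of the following holds:
\begin{itemize}
\item[(1)] $P^*=\{e\}$;
\item[(2)] $P^*$ acts aperiodically on $\KK$, and $\KK$ is essential in the right-tensor $C^*$-precategory it generates;
\item[(3)] $P$ embeds in a group, and the associated Fell bundle over that group is aperiodic.
\end{itemize}
The gap between the necessary and the sufficient condition is closed in \cite{KL1} when $\KK\otimes 1\subseteq\KK$, which for product systems means compact left actions, and in case (3). Its authors expected Toeplitz covariance to be the relevant condition in general.

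More has since been proved for scalar coefficients. For a submonoid of a group, Laca and Sehnem \cite[Theorem 5.1]{LS} showed that a representation of the reduced Toeplitz algebra is faithful once it is faithful on the crossed product of the diagonal by $P^*$. They also characterised uniqueness by topological freeness of the action of $P^*$; see \cite{BLS} for earlier results. Eagle, Goerke and Laca \cite[Theorem 5.19]{EGL} extended the first statement to left cancellative small categories whose groupoid is Hausdorff. Without right cancellation the groupoid may be non-Hausdorff, see \cite{NS}. Fock algebras of product systems beyond the LCM case are studied, for submonoids of groups, in \cite{KP} and \cite{KLS}.

We work with an arbitrary left cancellative semigroup $P$ and any ideal $\KK$ that is preserved by tensoring with units. To $\KK$ we attach a Fell bundle $\UU=\{U_x\}_{x\in P^*}$, which links the bundles $\B^{(p)}=\{\KK(px,p)\}_{x\in P^*}$ of \cite[Remark 10.9]{KL1}. Our basic tool is Theorem~\ref{norm formula}. It shows that ideals can be restricted from the Toeplitz algebra to $C^*(\UU)$ by an explicit norm formula. As a first consequence, Theorem~\ref{domination} characterises the representations that dominate the Fock representation, with no assumption on the action of $P^*$. In particular, \cite[Theorem 5.1]{LS} holds for all product systems over all left cancellative semigroups (Corollary~\ref{product systems}).

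Our main result is Theorem~\ref{uniqueness}. We say that $\KK$ has the \emph{uniqueness property} if every representation that dominates the Fock representation on the core does so on the whole Toeplitz algebra. We prove that this happens if and only if every \emph{invariant} ideal of $C^*(\UU)$ that meets $U_e$ trivially lies in the kernel of the regular representation, and if and only if an averaging condition holds. In the LCM case, the uniqueness property is equivalent to the statement that (C) implies exoticness. It is also equivalent to the statement that injectivity and Toeplitz covariance imply exoticness (Theorem~\ref{LCM theorem}). So it is the weakest possible hypothesis for \cite[Theorem 10.12]{KL1}, and the expectation mentioned above is correct.

For applications we introduce \emph{asymptotic aperiodicity}, a condition of Kishimoto's type in which one may tensor before compressing. It follows from each of (1), (2) and (3), and essentiality in (2) is not needed. By Theorem~\ref{cp theorem} it implies the uniqueness property, and it is equivalent to a version of that property for completely positive maps. The uniqueness property itself is strictly weaker. For twisted algebras of semigroups with central units it amounts to a limit version of Kleppner's condition (Theorem~\ref{Kleppner}), which may hold even though the units commute with the core. We stress that our criterion is a reduction to the group of units. When $P$ is a group, all ideals are invariant, and the criterion in terms of ideals gives no new information about Fell bundles.

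Several ideas are borrowed. Extending states in order to locate ideals goes back to Archbold and Spielberg \cite{AS}. Our restriction of ideals and the norm formula are analogues, with noncommutative coefficients, of the isotropy fibres of Christensen and Neshveyev \cite{CN1}, \cite{CN2}; see also the isotropy algebras of Exel and Pitts \cite{EP}. Induced representations and Wold decompositions for a single $C^*$-correspondence are due to Muhly and Solel \cite{MS}. The relation between aperiodicity and completely positive extensions was developed by Kwa\'sniewski and Meyer \cite{KM1}, \cite{KM2}.

\section{Preliminaries}

\subsection{Semigroups}
Throughout, $P$ is a left cancellative semigroup with identity $e$ and group of units $P^*$. We write $p\le q$ if $q=pr$ for some $r\in P$, and then $p^{-1}q:=r$. We have $pP=qP$ exactly when $q$ belongs to $[p]:=pP^*$. For $p,q\in P$ consider the bijection
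$$
\sigma_{p,q}:qP\to pP,\qquad qr\mapsto pr.
$$
If $\sigma$ is a composition of such partial bijections, then its domain is a right ideal, possibly empty, and $\sigma(wr)=\sigma(w)r$ for $w$ in the domain and $r\in P$. These domains are the \emph{constructible right ideals} of \cite{Li}.

\subsection{Right-tensor $C^*$-precategories}
We follow \cite[Sections 2--4]{KL1}. A right-tensor $C^*$-precategory over $P$ is a $C^*$-precategory $\LL=\{\LL(p,q)\}_{p,q\in P}$, that is, a $C^*$-category that may lack identity morphisms, with linear maps $\otimes1_r:\LL(p,q)\to\LL(pr,qr)$. These preserve composition and adjoints, and satisfy $a\otimes 1_e=a$ and $(a\otimes1_r)\otimes1_s=a\otimes1_{rs}$. We fix an ideal $\KK$ in $\LL$. Our only standing assumption is that
\begin{equation}\label{standing}
\KK(p,q)\otimes1_x\subseteq\KK(px,qx)\qquad\text{for all }p,q\in P,\ x\in P^*.
\end{equation}
It holds for well-aligned ideals by \cite[Lemma 3.10]{KL1}, and for product systems (Section~\ref{examples}). We often use that $\KK(p,q)=\KK(p,p)\KK(p,q)=\KK(p,q)\KK(q,q)$.

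A representation $\Phi$ of $\KK$ is a family of linear maps from the spaces $\KK(p,q)$ into a $C^*$-algebra that preserves composition and adjoints. It is \emph{injective} if all these maps are. It is a \emph{right-tensor representation} if
\begin{equation}\label{right tensor}
\Phi(a)\Phi(b)=\Phi\big((a\otimes1_{q^{-1}w})b\big)\qquad\text{for }a\in\KK(p,q),\ b\in\KK(w,v),\ q\le w.
\end{equation}
In this case
\begin{equation}\label{units}
\Phi(a\otimes1_x)=\Phi(a)\qquad\text{for all }x\in P^*,
\end{equation}
because by \eqref{right tensor} the difference $z$ of the two sides satisfies $z\Phi(a)^*=z\Phi(a\otimes1_x)^*=0$. The \emph{Toeplitz algebra} $\TT=\TT_\LL(\KK)$ is generated by a universal right-tensor representation $t$. We use the same letter for a right-tensor representation and for the homomorphism it induces on $\TT$. Thus $\ker\Phi$ is an ideal of $\TT$.

The Fock module is $\FF_\KK=\bigoplus_{w,v\in P}X_{w,v}$, where $X_{w,v}:=\KK(w,v)$ is a Hilbert $\KK(v,v)$-module. The \emph{Fock representation} $T$ is given, for $a\in\KK(p,q)$ and $\xi\in X_{w,v}$, by $T(a)\xi=(a\otimes1_{q^{-1}w})\xi$ if $q\le w$, and $T(a)\xi=0$ otherwise. It is an injective right-tensor representation \cite[Proposition 4.3]{KL1}. Put $\TT^r:=T(\TT)$. We say that $\Phi$ \emph{dominates} $T$ if $\ker\Phi\subseteq\ker T$.

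Compression of $T$ to $X_{w,w}$ is a completely positive contraction $E_w:\TT\to M(\KK(w,w))$, which we also regard as a map on $\TT^r$. For $z\in\TT$,
\begin{equation}\label{faithful family}
T(z)=0\iff E_w(z^*z)=0\ \text{ for all }w\in P.
\end{equation}
Indeed, the right-hand side says that $T(z)$ vanishes on every $X_{w,w}$. Moreover, $T(z)$ commutes with right multiplication by elements of $\KK(w,v)$, and $X_{w,v}=X_{w,w}\KK(w,v)$.

\subsection{Fell bundles and hereditary subalgebras}
Our reference for Fell bundles is \cite{Exel}. For a Fell bundle $\B=\{B_g\}$ over a discrete group, $C_c(\B)\subseteq C^*(\B)$ consists of the finite sums $b=\sum b_g$. The map $E(b)=b_e$ extends to a conditional expectation on $C^*(\B)$, and the regular representation $\Lambda$ has kernel $\{b:E(b^*b)=0\}$. We use the symbols $E$ and $\Lambda$ for all bundles. For a $C^*$-algebra $D$, let $D_1^+$ be the set of its positive elements of norm one. The bundle $\B$ is \emph{aperiodic} \cite{KS} if $\inf_{d\in D_1^+}\|dbd\|=0$ for all $b\in B_g$, $g\ne e$, and all non-zero hereditary subalgebras $D\subseteq B_e$. The next lemma is standard, cf.\ \cite[Lemma 4.2]{KS}.

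\begin{lem}\label{shrinking}
Let $D$ be a $C^*$-subalgebra of a $C^*$-algebra $C$, let $h\in D_1^+$ and $\varepsilon>0$.

\textnormal{(a)} There is a non-zero hereditary $D'\subseteq D$ with $\|hd-d\|\le\varepsilon$ for all $d\in(D')^+_1$.

\textnormal{(b)} If $z\in C$ and $\|hzh\|<\varepsilon$, there is a non-zero hereditary $D'\subseteq D$ with $\|dzd\|<\varepsilon$ for all $d\in(D')^+_1$.

\textnormal{(c)} If $\B$ is aperiodic, $b\in C_c(\B)$ and $b_e\in(B_e)^+_1$, there is $d\in(B_e)^+_1$ with $\|db_ed\|>1-\varepsilon$ and $\|db_gd\|<\varepsilon$ for all $g\ne e$.
\end{lem}
\begin{proof}
For (a), assume $\varepsilon<1$ and take the hereditary subalgebra generated by $(h-1+\varepsilon)_+$. Part (b) follows from (a) with a smaller constant. For (c), apply (a) to $b_e$ and then (b) to each non-zero $b_g$, $g\neq e$, in turn.
\end{proof}

For $p\in P$ the spaces $B^{(p)}_x:=\KK(px,p)$, $x\in P^*$, form a Fell bundle $\B^{(p)}$. The product of $b\in B^{(p)}_x$ and $b'\in B^{(p)}_y$ is $(b\otimes1_y)b'$, and the adjoint of $b$ is $b^*\otimes1_{x^{-1}}$. The action of $P^*$ on $\KK$ is aperiodic in the sense of \cite{KL1} if and only if every $\B^{(p)}$ is aperiodic \cite[Remark 10.9]{KL1}. By \eqref{right tensor} and \eqref{units}, a right-tensor representation $\Phi$ restricts to a representation of $\B^{(p)}$. So $\Phi(b)$ is defined for every $b\in C^*(\B^{(p)})$.

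\section{Words and proper representations}

Without least common multiples there is no Wick ordering, so we keep track of arbitrary products. A \emph{letter} is an element $a\in\KK(p,q)$, together with the pair $(p,q)$. Its \emph{degree} is $\sigma_a:=\sigma_{p,q}$, and its \emph{coefficient} at $w\in qP$ is $a_w:=a\otimes1_{q^{-1}w}$. A \emph{word} is a finite non-empty sequence $\ba$ of letters. Degrees and coefficients of words are defined by concatenation:
$$
\sigma_{\ba\bb}:=\sigma_\ba\circ\sigma_\bb,\qquad (\ba\bb)_w:=\ba_{\sigma_\bb(w)}\bb_w.
$$
We write $\dom\ba$ for the domain of $\sigma_\ba$, so that $\ba_w\in\LL(\sigma_\ba(w),w)$ for $w\in\dom\ba$. The adjoint word $\ba^*$ has degree $\sigma_\ba^{-1}$, and $(\ba^*)_{\sigma_\ba(w)}=(\ba_w)^*$. We let $\Phi(\ba)$ be the product of the images of the letters. By \eqref{right tensor} and induction,
\begin{equation}\label{word action}
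t(\ba)t(k)=t(\ba_wk)\qquad\text{for }w\in\dom\ba,\ k\in\KK(w,v).
\end{equation}
Similarly, $T(\ba)$ acts on $X_{w,v}$ as multiplication by $\ba_w$ if $w\in\dom\ba$, and as zero otherwise. Hence $E_w(t(\ba))$ is the multiplier given by $\ba_w$ if $\sigma_\ba$ fixes $w$, and is zero otherwise.

A word is \emph{neutral} if its degree is the identity on its domain, which may be empty. For $p\in P$ put
\begin{gather*}
\DD:=\clsp\{t(\ba):\ba\text{ neutral}\},\qquad
L_p:=\clsp\{t(\ba):p\notin\dom\ba\},\\
I_p:=\clsp\{t(\ba):\ba\text{ neutral},\ p\notin\dom\ba\}.
\end{gather*}
Then $\DD$ is a $C^*$-algebra, which we call the \emph{core}, $I_p$ is an ideal in $\DD$, and $L_p$ is a left ideal in $\TT$. Both ideals depend only on $[p]$, and $E_p(L_p)=0$. Since $T(\DD)$ preserves each $X_{w,v}$, the maps $E_w$ are multiplicative on $\DD$ and are $\DD$-bimodule maps. By \eqref{faithful family}, $\|T(z)\|=\sup_w\|E_w(z)\|$ for $z\in\DD$.

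If $p\notin\dom\ba$, then $t(\ba)^*t(\ba)\in I_p$. So an approximate unit $(u_\nu)$ of $I_p$ is a right approximate unit for $L_p$. Writing $L_p^\Phi$ for the closure of $\Phi(L_p)$, we get
\begin{equation}\label{distance}
\dist(\Phi(z),L^\Phi_p)=\lim_\nu\|\Phi(z)(1-\Phi(u_\nu))\|,\qquad z\in\TT.
\end{equation}
Any approximate unit of $\Phi(I_p)$ may be used here in place of $(\Phi(u_\nu))$.

\begin{lem}\label{compression}
Let $w\in P$ and $k,k'\in\KK(w,w)$.

\textnormal{(a)} If $z\in\DD$, then $zt(k)\in t(E_w(z)k)+I_w$.

\textnormal{(b)} If $\ba$ is a word with $\sigma_\ba(w)=wy$ for some $y\in P^*$, then
$$
t(k)t(\ba)t(k')=t\big((k\otimes1_y)\ba_wk'\big)\in t(B^{(w)}_y).
$$
For any other word $\ba$, the element $w$ lies outside the domain of the word $\bb:=k\ba k'$ or of $\bb^*$.
\end{lem}
\begin{proof}
It suffices to check (a) for $z=t(\ba)$ with $\ba$ neutral. If $w\in\dom\ba$, use \eqref{word action}. Otherwise $zt(k)\in I_w$ and $E_w(z)=0$.

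The formula in (b) follows from \eqref{word action} and \eqref{right tensor}. Suppose that $w\in\dom\bb\cap\dom\bb^*$. Then $\sigma_\ba(w)\in wP$, and $w=\sigma_\ba(wr)=\sigma_\ba(w)r$ for some $r\in P$. Thus $\sigma_\ba(w)\in[w]$.
\end{proof}

\begin{defn}
A right-tensor representation $\Phi$ is \emph{proper} if, for all $p\in P$ and $a\in\KK(p,p)$, the relation $\Phi(a)\in L_p^\Phi$ forces $a=0$.
\end{defn}

\begin{prop}\label{core}
A right-tensor representation $\Phi$ is proper if and only if $\DD\cap\ker\Phi\subseteq\ker T$.
\end{prop}
\begin{proof}
Let $\Phi$ be proper and $z\in\DD\cap\ker\Phi$. By Lemma~\ref{compression}(a), $\Phi(E_w(z)k)\in L_w^\Phi$ for all $k\in\KK(w,w)$. So $E_w(z)=0$ for all $w$, and $T(z)=0$. Conversely, assume the inclusion of kernels and let $a\in\KK(p,p)$. As $t(a)(1-u_\nu)\in\DD$, we have
$$
\|\Phi(a)(1-\Phi(u_\nu))\|\ge\|E_p(t(a)(1-u_\nu))\|=\|a\|.
$$
Hence $\Phi$ is proper by \eqref{distance}.
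\end{proof}

\section{The Fell bundle of units and induced representations}

\begin{defn}
A representation $\rho$ of $\KK$ is \emph{orthogonal} if $\rho(a\otimes1_x)=\rho(a)$ for all letters $a$ and all $x\in P^*$, and $\rho(\KK(p,p))\rho(\KK(q,q))=0$ whenever $[p]\ne[q]$.
\end{defn}

Orthogonal representations need not satisfy \eqref{right tensor}. An injective one sends $a\in\KK(p,q)$ to the operator that equals $T(a)$ on the summands $X_{w,v}$ with $w\in[q]$ and vanishes on the others. Let $j:\KK\to\VV$ be the universal orthogonal representation. It is injective, and for $a\in\KK(p,q)$ and $k\in\KK(w,v)$,
\begin{equation}\label{product in V}
j(a)j(k)=j(a_wk)\ \text{ if }w\in[q],\qquad j(a)j(k)=0\ \text{ otherwise}.
\end{equation}
Fix a set $R\subseteq P$ of representatives of the classes $[p]$. For $x\in P^*$ and $w\in P$ put
$$
U_x:=\clsp\{j(\KK(px,q)):p,q\in R\},\qquad \VV_w:=\clsp\, j(\KK(w,w))\,\VV\, j(\KK(w,w)).
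$$

\begin{lem}\label{bundle of units}
\textnormal{(a)} The family $\UU=\{U_x\}_{x\in P^*}$ is a Fell bundle, and $\VV=C^*(\UU)$.

\textnormal{(b)} For every $p\in P$, the map $j$ induces an isomorphism $C^*(\B^{(p)})\cong\VV_p$ that intertwines the conditional expectations.

\textnormal{(c)} Let $\I,\I'$ be ideals in $\VV$. If $\I\cap\VV_p\subseteq\I'$ for all $p$, then $\I\subseteq\I'$. Also, $\I\cap U_e=0$ if and only if $\I\cap j(\KK(p,p))=0$ for all $p$.
\end{lem}
\begin{proof}
(a) For $p,q\in R$ and $x,y\in P^*$ we have $j(\KK(px,qy))\subseteq U_{xy^{-1}}$. With \eqref{product in V}, this shows that $U_xU_y\subseteq U_{xy}$, that $U_x^*=U_{x^{-1}}$, and that the $U_x$ span a dense subspace of $\VV$. So there is a surjection $C^*(\UU)\to\VV$. Sending $a\in\KK(px,qy)$ to the element $j(a)$ of the fibre over $xy^{-1}$ is an orthogonal representation in $C^*(\UU)$, and it induces the inverse map.

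(b) By \eqref{product in V}, $j$ maps $C^*(\B^{(p)})$ onto $\VV_p$. If $p\in Ry$, then $j(B_x^{(p)})\subseteq U_{yxy^{-1}}$, so the expectations are intertwined. Injectivity does not depend on $R$, so we may assume that $p\in R$. Then $j(B_x^{(p)})=j(\KK(p,p))U_xj(\KK(p,p))$, and $\B^{(p)}$ is a hereditary sub-bundle of $\UU$. The full $C^*$-algebra of a hereditary sub-bundle embeds in that of the bundle \cite[Theorem 21.13]{Exel}.

(c) Let $v\in\I$, $p\in R$ and $k\in\KK(p,p)$. Then $j(k)^*v^*vj(k)$ belongs to $\I\cap\VV_p$, and it belongs to $j(\KK(p,p))$ if $v\in U_e$. Both claims follow, because the spaces $j(\KK(p,p))\VV$ span a dense subspace of $\VV$.
\end{proof}

From now on we identify $C^*(\B^{(p)})$ with $\VV_p$, and orthogonal representations with representations of $\VV$. By (b), the regular representation of $\B^{(p)}$ has kernel $\VV_p\cap\ker\Lambda$. Orthogonal representations on Hilbert spaces are taken to be non-degenerate.

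Let $\rho$ be such a representation on $H$. Then $H=\bigoplus_{w\in R}H_w$, where $H_w:=\rho(\KK(w,w))H$ depends only on $[w]$. By \cite[Proposition 2.13]{KL1}, $\rho$ extends to a representation $\overline\rho$ of $\LL$ such that, for $m\in\LL(p,q)$, the operator $\overline\rho(m)$ vanishes on $H_q^\perp$ and $\overline\rho(m)\rho(k)=\rho(mk)$ for $k\in\KK(q,q)$. This formula gives $\overline\rho(m\otimes1_x)=\overline\rho(m)$ for $x\in P^*$. For a word $\ba$ and $\xi\in H_w$ we may therefore define
\begin{equation}\label{induced}
\Ind\rho(\ba)\xi:=\begin{cases}\overline\rho(\ba_w)\xi\in H_{\sigma_\ba(w)}&\text{if }w\in\dom\ba,\\0&\text{otherwise}.\end{cases}
\end{equation}
This is a bounded operator, since $\sigma_\ba$ is injective on classes. The assignment respects concatenation and adjoints. The two sides of \eqref{right tensor} come from words with the same degree and the same coefficients. Hence $\Ind\rho$ is a right-tensor representation of $\KK$ on $H$.

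Take $\rho$ faithful on $\VV$. Then \eqref{induced} shows that $\Ind\rho$ takes values in the multiplier algebra of $\rho(\VV)$. We obtain a homomorphism $\mu:\TT\to M(\VV)$ such that, for $k\in\KK(w,v)$, the element $\mu(t(\ba))j(k)$ is $j(\ba_wk)$ if $w\in\dom\ba$, and zero otherwise. For arbitrary $\rho$, the representation $\Ind\rho$ is the composition of $\mu$ with the extension of $\rho$ to $M(\VV)$.

For ideals $\I\subseteq\VV$ and $J\subseteq\TT$ put
$$
\Ind\I:=\{z\in\TT:\mu(z)\VV\subseteq\I\},\qquad\Res J:=\clsp\,\VV\mu(J)\VV.
$$
Then $\ker\Ind\rho=\Ind\ker\rho$, and
\begin{equation}\label{Galois}
J\subseteq\Ind\I\iff\Res J\subseteq\I.
\end{equation}

\begin{lem}\label{Fock is induced}
We have $\ker T=\Ind\ker\Lambda$.
\end{lem}
\begin{proof}
For $k\in\KK(w,w)$ and $z\in\TT$ we have $E(j(k)^*\mu(z)j(k))=j(k^*E_w(z)k)$. Indeed, for $z=t(\ba)$ the element $j(k)^*\mu(z)j(k)$ equals $j((k^*\otimes1_y)\ba_wk)\in j(B_y^{(w)})$ if $\sigma_\ba(w)=wy$ with $y\in P^*$, and is zero otherwise. Now $z\in\Ind\ker\Lambda$ if and only if $\mu(z)j(k)\in\ker\Lambda$ for all $w$ and $k$. By the formula, this means that $E_w(z^*z)=0$ for all $w$. Apply \eqref{faithful family}.
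\end{proof}

Every right-tensor representation $\Phi$ on a Hilbert space $H$ has an induced part, as in the Wold decomposition. Put
$$
N_p:=\{\xi\in H:\Phi(L_p)\xi=0\}=(\Phi(I_p)H)^\perp,\qquad W_p:=\Phi(\KK(p,p))N_p.
$$
As $I_p$ is an ideal in $\DD$, the space $N_p$ reduces $\Phi(\DD)$. So $W_p=N_p\cap\Phi(\KK(p,p))H$. Let $\Pi_p$ be the projection onto $W_p$. It depends only on $[p]$.

\begin{lem}\label{Wold}
The spaces $W_p$, $p\in R$, are mutually orthogonal, and their sum $W$ reduces $\Phi$. The formula $\rho_\Phi(a):=\Phi(a)\Pi_q$, for $a\in\KK(p,q)$, defines an orthogonal representation on $W$, and $\Phi|_W=\Ind\rho_\Phi$.
\end{lem}
\begin{proof}
If $[p]\neq[q]$, we may assume that $q\not\le p$. Then $t(\KK(q,q))\subseteq I_p$, so $W_q\perp N_p$.

Let $a\in\KK(p,q)$ and $\xi\in W_w$. If $w\notin qP$, then $t(a)\in L_w$ and $\Phi(a)\xi=0$. Let $w\in qP$ and $v:=\sigma_a(w)$. Write $\xi=\Phi(k)\xi'$ with $k\in\KK(w,w)$ and $\xi'\in W_w$. Then
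\begin{equation}\label{Wold action}
\Phi(a)\xi=\Phi(a_wk)\xi'\in\Phi(\KK(v,v))H.
\end{equation}
If $v\notin\dom\bc$, then $w\notin\dom(\bc a)$, so $\Phi(\bc)\Phi(a)\xi=0$. Thus $\Phi(a)W_w\subseteq W_v$. In particular, $W$ is reducing and $\rho_\Phi(a)=\Pi_p\Phi(a)\Pi_q$. Together with \eqref{units}, this shows that $\rho_\Phi$ is an orthogonal representation. Finally, \eqref{Wold action} says that $\Phi(a)\xi=\overline{\rho_\Phi}(a_w)\xi$.
\end{proof}

The space $W$ may be zero even if $\Phi$ is faithful. This happens for the Toeplitz algebra $\mathcal O_\infty$ of an infinite-dimensional Hilbert space, when the ranges of the generating isometries span $H$. The remedy is to pass to the universal representation.

\begin{thm}\label{norm formula}
Let $\Phi$ be a right-tensor representation of $\KK$. For all $p\in P$ and $b\in C^*(\B^{(p)})$,
\begin{equation}\label{eq:norm formula}
\|b+\Res\ker\Phi\|=\dist(\Phi(b),L_p^\Phi).
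\end{equation}
If $\Phi(\TT)$ acts in its universal representation, both sides equal $\|\rho_\Phi(b)\|$. Moreover,
\begin{itemize}
\item[(a)] $\Phi$ is proper if and only if $U_e\cap\Res\ker\Phi=0$;
\item[(b)] $\Phi$ dominates $T$ if and only if $\Res\ker\Phi\subseteq\ker\Lambda$.
\end{itemize}
\end{thm}
\begin{proof}
We may assume that $C:=\Phi(\TT)$ acts in its universal representation, so that $C''=C^{**}$. Let $r$ be the strong limit of $\Phi(u_\nu)$. The weak closure of $L_p^\Phi$ is $C^{**}r$, and $1-r$ is the projection onto $N_p$. By the Hahn--Banach theorem,
$$
\dist(\Phi(b),L_p^\Phi)=\dist(\Phi(b),C^{**}r)=\|\Phi(b)(1-r)\|.
$$
The space $N_p\ominus W_p$ is annihilated by $\Phi(\KK(p,p))$, and hence by $\Phi(b)$. So the last norm is $\|\rho_\Phi(b)\|$. By Lemma~\ref{Wold} and \eqref{Galois}, $\rho_\Phi$ vanishes on $\Res\ker\Phi$. This proves the inequality $\ge$ in \eqref{eq:norm formula}.

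For the reverse inequality take $\rho$ with kernel $\Res\ker\Phi$. By \eqref{Galois}, $\Ind\rho$ factors through $\Phi$. For $l\in L_p$, the restriction of $\Ind\rho(t(b)-l)$ to $H_p$ is $\rho(b)$. Hence $\|\Phi(b)-\Phi(l)\|\ge\|\rho(b)\|$.

Part (a) follows from \eqref{eq:norm formula} and Lemma~\ref{bundle of units}(c). Part (b) follows from Lemma~\ref{Fock is induced} and \eqref{Galois}.
\end{proof}

\section{Representations dominating the Fock representation -- uniqueness theorem}

We begin with a single representation. Let $\GG_p\subseteq\TT$ be the $C^*$-algebra generated by $\DD$ and $t(C^*(\B^{(p)}))$. Call $b\in C_c(\B^{(p)})$ \emph{normalised} if $b_e\in\KK(p,p)^+_1$.

\begin{thm}\label{domination}
For a right-tensor representation $\Phi$ of $\KK$ the following are equivalent:
\begin{itemize}
\item[(i)] $\Phi$ dominates $T$;
\item[(ii)] $\GG_p\cap\ker\Phi\subseteq\ker T$ for every $p\in P$;
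\item[(iii)] $\dist(\Phi(b),L_p^\Phi)\ge1$ for every $p\in P$ and every self-adjoint normalised $b\in C_c(\B^{(p)})$;
\item[(iv)] for every $p\in P$, each $b\in C^*(\B^{(p)})$ with $\Phi(b)\in L_p^\Phi$ satisfies $\Lambda(b)=0$.
\end{itemize}
\end{thm}
\begin{proof}
The implication (i)$\Rightarrow$(ii) is trivial. As $t(b)(1-u_\nu)\in\GG_p$, condition (ii) gives
$$
\|\Phi(b)(1-\Phi(u_\nu))\|\ge\|E_p(t(b)(1-u_\nu))\|=\|b_e\|,
$$
and (iii) follows from \eqref{distance}. By \eqref{eq:norm formula}, the map $b\mapsto\dist(\Phi(b),L_p^\Phi)$ is a $C^*$-seminorm on $C^*(\B^{(p)})$. Applying (iii) to a multiple of $b^*b$, we get $\|E(b^*b)\|\le\dist(\Phi(b),L_p^\Phi)^2$ for $b\in C_c(\B^{(p)})$, and by continuity for all $b$. This gives (iv). Finally, (iv) says that $\VV_p\cap\Res\ker\Phi\subseteq\ker\Lambda$ for all $p$. So (i) follows from Lemma~\ref{bundle of units}(c) and Theorem~\ref{norm formula}(b).
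\end{proof}

By Proposition~\ref{core}, a representation that dominates $T$ is proper.

\begin{defn}
We say that $\KK$ has the \emph{uniqueness property} if every proper right-tensor representation of $\KK$ dominates $T$.
\end{defn}

To characterise this property we single out the ideals of $C^*(\UU)$ that are asymptotically preserved by right tensoring.

\begin{defn}\label{invariant}
An ideal $\I=\ker\rho$ of $C^*(\UU)$ is \emph{invariant} if
$$
\lim_\nu\|\Ind\rho(b)(1-\Ind\rho(u_\nu))\|=0
$$
for all $p\in P$ and $b\in\I\cap C^*(\B^{(p)})$, where $(u_\nu)$ is an approximate unit of $I_p$.
\end{defn}

By \eqref{distance}, \eqref{eq:norm formula} and Lemma~\ref{bundle of units}(c), invariance means that $\I\subseteq\Res\Ind\I$. By \eqref{Galois}, we always have $\Res\Ind\I\subseteq\I$ and $J\subseteq\Ind\Res J$. Therefore
\begin{equation}\label{invariant ideals}
\I\text{ is invariant}\iff\I=\Res\Ind\I\iff\I=\Res J\text{ for some ideal }J\subseteq\TT.
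\end{equation}

\begin{thm}[Uniqueness Theorem I]\label{uniqueness}
Let $P$ be a left cancellative semigroup, and let $\KK$ be an ideal in a right-tensor $C^*$-precategory over $P$ that satisfies \eqref{standing}. The following are equivalent:
\begin{itemize}
\item[(i)] $\KK$ has the uniqueness property;
\item[(ii)] $\Ind\rho$ dominates $T$ for every injective orthogonal representation $\rho$ of $\KK$;
\item[(iii)] every invariant ideal $\I$ of $C^*(\UU)$ with $\I\cap U_e=0$ is contained in $\ker\Lambda$;
\item[(iv)] for every $p\in P$, every self-adjoint normalised $b\in C_c(\B^{(p)})$, every positive $c\in I_p$ and every $\varepsilon\in(0,1)$, there are $v_1,\dots,v_n\in C^*(\UU)$ such that $d:=\sum_iv_i^*v_i$ is a non-zero element of $U_e$ and
$$
\sum_{i=1}^nv_i^*\,\mu(t(b)-c)\,v_i\ge(1-\varepsilon)d.
$$
\end{itemize}
\end{thm}
\begin{proof}
We use parts (a) and (b) of Theorem~\ref{norm formula} throughout.

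(i)$\Rightarrow$(ii). We have $\Res\Ind\ker\rho\subseteq\ker\rho$, and $U_e\cap\ker\rho=0$ by Lemma~\ref{bundle of units}(c). So $\Ind\rho$ is proper.

(ii)$\Rightarrow$(iii). A representation $\rho$ with kernel $\I$ is injective on $\KK$. So $\Ind\rho$ dominates $T$, and $\I=\Res\Ind\I\subseteq\ker\Lambda$.

(iii)$\Rightarrow$(i). If $\Phi$ is proper, then $\Res\ker\Phi$ meets $U_e$ trivially, and it is invariant by \eqref{invariant ideals}. So it lies in $\ker\Lambda$, and $\Phi$ dominates $T$.

(i)$\Rightarrow$(iv). Put $z:=t(b)-c$ and $f:=(z-1+\varepsilon)_+\in\TT$. Since $E_p(z)=b_e$ is positive of norm one, $T(f)\ne0$. Let $J$ be the ideal generated by $f$. A representation with kernel $J$ does not dominate $T$, so it is not proper. Hence there is $a\in(U_e)^+_1\cap\Res J$. This element lies in the closed ideal of $M(\VV)$ generated by $\mu(f)$. By a standard fact, see \cite[Section 2]{KR}, $(a-\frac12)_+=\sum_{i=1}^ny_i^*\mu(f)y_i$ for some $y_i\in M(\VV)$. Put $v_i:=\mu(f^{1/2})y_ia$. Then $d=a(a-\frac12)_+a$ is a non-zero element of $U_e$. The inequality follows from $f^{1/2}zf^{1/2}\ge(1-\varepsilon)f$.

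(iv)$\Rightarrow$(i). Let $\Phi$ be proper, and let $\rho$ have kernel $\Res\ker\Phi$. Then $\rho$ is faithful on $U_e$, and $\Ind\rho$ factors through $\Phi$. Fix $p$ and $b$ as in (iv). Applying $\rho$ to the inequality in (iv) shows that the spectrum of $\Ind\rho(t(b)-c)$ meets $[1-\varepsilon,\infty)$. So the spectrum of $\Phi(b)-\Phi(c)$ meets $[1,\infty)$ for every positive $c\in I_p$. Take $c=\lambda u_\nu$ with $\lambda>0$, and a state $\varphi$ with $\varphi(\Phi(b))-\lambda\varphi(\Phi(u_\nu))\ge1$. Then $\varphi(\Phi(b))\ge1$ and $\varphi(\Phi(u_\nu))\le\|b\|/\lambda$. By the Cauchy--Schwarz inequality,
$$
\|\Phi(b)(1-\Phi(u_\nu))\|\ge1-\|b\|^{3/2}\lambda^{-1/2}.
$$
Letting $\lambda\to\infty$, we obtain condition (iii) of Theorem~\ref{domination}.
\end{proof}

In particular, $\KK$ has the uniqueness property whenever, for each $p$, all ideals of $C^*(\B^{(p)})$ that meet $\KK(p,p)$ trivially lie in $\ker\Lambda$. This is automatic if $P^*=\{e\}$.

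There is also a reduced version. Recall that a subalgebra \emph{detects ideals} if it intersects every non-zero ideal non-trivially.

\begin{cor}\label{reduced}
Suppose that $xs\ne s$ for all $s\in P$ and $x\in P^*\setminus\{e\}$, as is the case if $P$ is cancellative. Then $T(\DD)$ detects ideals in $\TT^r$ if and only if every invariant ideal strictly containing $\ker\Lambda$ meets $U_e$ non-trivially. This holds if $\KK(p,p)$ detects ideals in $C_r^*(\B^{(p)})$ for every $p\in P$.
\end{cor}
\begin{proof}
The maps $\sigma_{px,p}$, $x\ne e$, have no fixed points. So $E_w(t(b))=E_w(t(E(b)))$ for all $w$ and all $b\in C^*(\B^{(p)})$. By \eqref{faithful family}, $\Lambda(b)=0$ implies $T(b)=0$. With Theorem~\ref{norm formula} and Lemma~\ref{bundle of units}(c), this gives $\Res\ker T=\ker\Lambda$.

If $J\supsetneq\ker T$, then $\Res J\supsetneq\ker\Lambda$ by Theorem~\ref{norm formula}(b). If $\I\supsetneq\ker\Lambda$ is invariant, then $\I=\Res J$ for $J:=\Ind\I\supsetneq\ker T$. In both cases $T(J)\cap T(\DD)=0$ if and only if $U_e\cap\Res J=0$, by Proposition~\ref{core} and Theorem~\ref{norm formula}(a). This proves the equivalence. The last claim follows from Lemma~\ref{bundle of units}(c).
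\end{proof}

\section{Asymptotic aperiodicity}

We now look for a condition stated directly in terms of $\KK$. Tensoring by $1_s$ sends $B_x^{(p)}$ into $\LL(pxs,ps)$. For $b\in C_c(\B^{(p)})$, $s\in P$ and $y\in P^*$ put
$$
b^s_y:=\sum_{x\in P^*,\ xs=sy}b_x\otimes1_s\ \in\ \LL(psy,ps).
$$
The terms $b_x$ with $xsP\ne sP$ occur in none of these sums.

\begin{defn}\label{asymptotic}
We say that $\KK$ is \emph{asymptotically aperiodic} if for every $p\in P$, every normalised $b\in C_c(\B^{(p)})$, every positive $c\in I_p$ and every $\varepsilon>0$, there are $s\in P$ and $d\in\KK(ps,ps)_1^+$ such that
\begin{equation}\label{eq:asymptotic}
\|db_e^sd\|>1-\varepsilon,\qquad\|dE_{ps}(c)d\|<\varepsilon,\qquad\|(d\otimes1_y)b_y^sd\|<\varepsilon\ \text{ for }y\ne e.
\end{equation}
\end{defn}

\begin{rem}\label{aperiodic case}
If every $\B^{(p)}$ is aperiodic, then \eqref{eq:asymptotic} can be achieved with $s=e$, by Lemma~\ref{shrinking}(c) and because $E_p(I_p)=0$.
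\end{rem}

\begin{thm}\label{cp theorem}
The following are equivalent, and they imply the uniqueness property:
\begin{itemize}
\item[(i)] $\KK$ is asymptotically aperiodic;
\item[(ii)] if a completely positive contraction $\psi:\TT\to\B(H)$ is multiplicative on $\DD$ and $\DD\cap\ker\psi\subseteq\ker T$, then $\sup_p\|E_p(z)\|\le\|\psi(z)\|$ for all $z\in\TT$;
\item[(iii)] if a completely positive contraction $\psi:\TT^r\to\B(H)$ is multiplicative and injective on $T(\DD)$, then $\sup_p\|E_p(z)\|\le\|\psi(z)\|$ for all $z\in\TT^r$.
\end{itemize}
\end{thm}

For representations, this inequality is the estimate that is obtained by compressions in the proof of \cite[Theorem 10.12]{KL1}. Recall that a completely positive contraction which is multiplicative on a $C^*$-subalgebra is a bimodule map over it.

The implication (iii)$\Rightarrow$(i) rests on the next lemma. It is close in spirit to the results on unique pseudo-expectations in \cite{KM2}, and the use of excision follows \cite{KM1}. We give a direct proof.

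\begin{lem}\label{Kishimoto}
Assume condition \textnormal{(iii)} of Theorem~\ref{cp theorem}. Let $\ba$ be a word, and let $D$ be a non-zero hereditary subalgebra of $A:=T(\DD)$ such that $E_w(D)=0$ for every fixed point $w$ of $\sigma_\ba$. Then $\inf_{h\in D_1^+}\|hT(\ba)h\|=0$.
\end{lem}
\begin{proof}
Put $z:=T(\ba)$. We may assume that $\|z\|=1$. Suppose that the infimum is $\delta>0$. Choose one irreducible representation $\pi:A\to\B(H_\pi)$ from each equivalence class. Let $\Psi_\pi$ be the set of completely positive contractions $\TT^r\to\B(H_\pi)$ that extend $\pi$. It is non-empty by Arveson's extension theorem.

\emph{Step 1. The operators $\psi(z)$, $\psi\in\Psi_\pi$, span a space of dimension at most one.} Since $z^*Az$ and $zAz^*$ lie in $A$, the space $Y:=\clsp AzA$ is an imprimitivity bimodule between two ideals of $A$. It contains $z$. Hence the representation of $A$ on $Y\otimes_\pi H_\pi$ is irreducible, unless this space is zero. For $\psi\in\Psi_\pi$, the Schwarz inequality shows that $y\otimes\xi\mapsto\psi(y)\xi$ defines a contraction $Y\otimes_\pi H_\pi\to H_\pi$. It intertwines the actions of $A$, so Schur's lemma gives the claim.

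\emph{Step 2. For each unit vector $\xi\in\pi(D)H_\pi$ there is $\psi\in\Psi_\pi$ with $|\langle\xi,\psi(z)\xi\rangle|\ge\delta/2$.} The state $\omega:=\langle\xi,\pi(\cdot)\xi\rangle$ restricts to a pure state of $D$. By \cite[Proposition 2.2]{AAP} there is a net $h_i\in D_1^+$ with $\|h_iah_i-\omega(a)h_i^2\|\to0$ for all $a\in D$. As $\|h_izh_i\|\ge\delta$, there are states $\varphi_i$ of $\TT^r$ with $|\varphi_i(h_izh_i)|\ge\delta/2$. Then $\delta/2\le\varphi_i(h_i^2)\le1$. Let $\varphi$ be a weak$^*$ cluster point of the states $\varphi_i(h_i\,\cdot\,h_i)/\varphi_i(h_i^2)$. It satisfies $|\varphi(z)|\ge\delta/2$ and agrees with $\omega$ on $D$. So it is a state, and it agrees with $\omega$ on $A$, because states extend uniquely from hereditary subalgebras. Let $(\pi_\varphi,\xi_\varphi)$ be its GNS representation. The isometry $V:\pi(a)\xi\mapsto\pi_\varphi(a)\xi_\varphi$, $a\in A$, intertwines the actions of $A$ and sends $\xi$ to $\xi_\varphi$. Take $\psi:=V^*\pi_\varphi(\cdot)V$.

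\emph{Step 3. A common direction.} Choose $\psi_\pi\in\Psi_\pi$ with $\|\psi_\pi(z)\|\ge\frac12\sup_{\psi\in\Psi_\pi}\|\psi(z)\|$. By Steps 1 and 2, the numbers $\langle\xi,\psi_\pi(z)\xi\rangle$, for unit vectors $\xi\in\pi(D)H_\pi$, have modulus at least $\delta/4$. By the Toeplitz--Hausdorff theorem they form a convex subset of the unit disc. Fix a finite $\delta/8$-dense set $Z\subseteq\mathbb T$. For each $\pi$ there is then $\zeta_\pi\in Z$ such that
\begin{equation}\label{half plane}
\re\big(\zeta_\pi\langle\xi,\psi_\pi(z)\xi\rangle\big)\ge\tfrac\delta8\|\xi\|^2\qquad\text{for all }\xi\in\pi(D)H_\pi.
\end{equation}
The ideals $K_\zeta:=\bigcap_{\zeta_\pi=\zeta}\ker\pi$, $\zeta\in Z$, have zero intersection. Intersecting $D$ with them one at a time, we find $\zeta\in Z$ and a non-zero hereditary subalgebra $D'\subseteq D$ with $D'\cap K_\zeta=0$. Then $K_\zeta D'=0$.

\emph{Step 4. The contradiction.} Let $\psi$ be the direct sum of those $\psi_\pi$ for which $\zeta_\pi=\zeta$ or $\pi(D')=0$. Let $K\subseteq K_\zeta$ be the kernel of $\psi|_A$. If $\pi(K)\ne0$, then $\pi$ is non-degenerate on $K$, so $\pi(D')=0$. But then $\pi$ is a summand of $\psi|_A$, and $\pi(K)=0$. Hence $K=0$, and (iii) applies to $\psi$.

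Take $h\in(D')_1^+$ and put $g:=h(1-\re(\zeta z))h\ge0$. By \eqref{half plane}, $\|\psi(g)\|\le1-\delta/8$. For each $w$, either $E_w(z)=0$ or $E_w(h)=0$, so $E_w(g)=E_w(h)^2$. Thus $\sup_w\|E_w(g)\|=1$, which contradicts (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cp theorem}]
Clearly (ii) implies (iii). By Proposition~\ref{core}, condition (ii) applies to proper representations, so it implies the uniqueness property by \eqref{faithful family}.

(i)$\Rightarrow$(ii). For $w\in P$ and an approximate unit $(u_\nu)$ of $I_w$, consider the seminorm
$$
|z|_w:=\limsup_\nu\|\psi((1-u_\nu)z(1-u_\nu))\|\le\|\psi(z)\|,\qquad z\in\TT.
$$
It is invariant under adjoints and vanishes on $L_w$. For $a\in\KK(w,w)$, the element $(1-u_\nu)t(a)(1-u_\nu)$ lies in $\DD$, and $E_w$ maps it to $a$. Hence $|t(a)|_w=\|a\|$.

Let $z$ be a finite sum of elements $t(\ba)$, and let $k'\in\KK(p,p)$ be a contraction with $\|E_p(z)k'\|=1$. By homogeneity and density it suffices to show that $\|\psi(z)\|\ge1$. Put $k:=(E_p(z)k')^*$. By Lemma~\ref{compression}(b),
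$$
z':=t(k)zt(k')=t(b)+z_1+\dots+z_n,
$$
where $b\in C_c(\B^{(p)})$, $b_e=kE_p(z)k'=kk^*$, and each $z_i$ is $t(\bc_i)$ or $t(\bc_i)^*$ for a word $\bc_i$ with $p\notin\dom\bc_i$. Apply Definition~\ref{asymptotic} to $b$, to $c:=\sum_it(\bc_i)^*t(\bc_i)$ and to $\varepsilon>0$, and put $w:=ps$.

If $w\notin\dom\bc_i$, then $t(\bc_i)t(d)\in L_w$. Otherwise $\|t(\bc_i)t(d)\|=\|(\bc_i)_wd\|<\sqrt\varepsilon$, by \eqref{word action} and \eqref{eq:asymptotic}. So $|t(d)z_it(d)|_w\le\sqrt\varepsilon$. By Lemma~\ref{compression}(b), $t(d)t(b)t(d)$ equals $\sum_yt((d\otimes1_y)b_y^sd)$ modulo $L_w+L_w^*$. The number of non-zero terms in this sum is at most the size $m$ of the support of $b$. Therefore
$$
\|\psi(z)\|\ge|t(d)z't(d)|_w\ge1-\varepsilon-m\varepsilon-n\sqrt\varepsilon.
$$
As $m$ and $n$ do not depend on $\varepsilon$, this proves (ii).

(iii)$\Rightarrow$(i). Fix $p,b,c,\varepsilon$ as in Definition~\ref{asymptotic}, and put $A:=T(\DD)$. Let $S$ be the support of $b$, and choose $\lambda>0$ with $\lambda^{-1}\sum_x\|b_x\|<\varepsilon/2$.

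We first separate the regions on which the units in $S$ act trivially. For $x\in S$, the fixed points of $\sigma_{px,p}$ form the right ideal $P_x:=\{ps:xs=s\}$. Let $J_x$ be the closed span of the $T(\ba)$ with $\ba$ neutral and $\dom\ba\subseteq P_x$. This ideal of $A$ is preserved under left multiplication by $T(b_x)$ and $T(b_x)^*$. Let $J_x^\perp$ be its annihilator in $A$. If $w\notin P_x$, then $E_w(J_x)=0$. If $w\in P_x$, then $E_w(J_x)\supseteq\KK(w,w)$, so $E_w(J_x^\perp)=0$. For $F\subseteq S$ put
$$
J_F:=\bigcap_{x\in F}J_x\cap\bigcap_{x\in S\setminus F}J_x^\perp,\qquad z_F:=\re\sum_{x\in F}T(b_x)-\lambda T(c).
$$
The sum of the $J_F$ is an essential ideal of $A$, and $z_F$ acts as a self-adjoint multiplier of $J_F$. Moreover,
\begin{equation}\label{regions}
E_w(J_F)\ne0\ \Longrightarrow\ F=\{x\in S:w\in P_x\}\ \text{ and }\ E_w(z_F)=E_w(z_S).
\end{equation}

Let $\beta$ be the largest spectral value of the multipliers $z_F\in M(J_F)$ with $J_F\neq 0$. We claim that $\beta\ge1$. Represent $M(\KK(w,w))$ faithfully on a Hilbert space $H^w$. Let $\psi$ be the direct sum, over all $w$ and $F$, of the compressions of $E_w$ to $E_w(J_F)H^w$. It is multiplicative on $A$. It is injective on each $J_F$, and hence on $A$. For $h\in J_F$, \eqref{regions} gives
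$$
E_w(h)^*E_w(z_S)E_w(h)=E_w(h^*z_Fh)\le\beta E_w(h)^*E_w(h).
$$
So $\psi(z_S)\le\beta$. Put $r:=\|z_S\|$ and $g:=T(b_e)(z_S+r)T(b_e)$. Then $E_p(g)=b_e^3+rb_e^2$, and (iii) gives $1+r\le\|\psi(g)\|\le\beta+r$. This proves the claim.

Choose $F$ at which $\beta$ is attained. It is non-empty, since $z_\emptyset\le0$. Let $\eta\in(0,1)$ and $f:=(z_F-1+\eta)_+\in M(J_F)$. Then $D:=\overline{fJ_Ff}$ is a non-zero hereditary subalgebra of $A$, and
\begin{equation}\label{large on D}
hz_Fh\ge(1-\eta)h^2\qquad\text{for all }h\in D_1^+.
\end{equation}
For $x\in S\setminus F$ we have $D\subseteq J_x^\perp$. So Lemma~\ref{Kishimoto} applies to $b_x$ and every non-zero hereditary subalgebra of $D$. By Lemma~\ref{shrinking}(b) we may shrink $D$ so that $\|hT(b_x)h\|<\eta$ for all $h\in D_1^+$ and $x\in S\setminus F$.

Pick $w$ with $E_w(D)\ne0$, and $h\in D_1^+$ with $\|E_w(h)\|=1$. By \eqref{regions}, $w=ps$ for some $s\in P$, and $F=\{x\in S:xs=s\}$. Since $\KK(w,w)$ is essential in its multiplier algebra, Lemma~\ref{shrinking}(a) yields $d\in\KK(w,w)_1^+$ such that $k:=E_w(h)d$ satisfies $\|k-d\|\le\eta$. Applying $E_w$ to \eqref{large on D} and compressing by $d$, we get
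$$
k^*\big(\re b_e^s-\lambda E_w(c)\big)k\ge(1-\eta)k^*k.
$$
Hence $\|k^*b_e^sk\|\ge(1-\eta)^3$ and $\|k^*E_w(c)k\|<\varepsilon/2$.

Finally, let $x\in S$ satisfy $xs=sy$ with $y\in P^*\setminus\{e\}$. Then $x\notin F$. By Lemma~\ref{compression},
$$
T(d)hT(b_x)hT(d)\in T\big((k^*\otimes1_y)(b_x\otimes1_s)k\big)+T(L_w)+T(L_w)^*.
$$
Take the block of this operator from $X_{w,w}$ to $X_{wy,w}$. As $T(L_w)$ annihilates both spaces, we get $\|(k^*\otimes1_y)(b_x\otimes1_s)k\|<\eta$. Since $\|k-d\|\le\eta$, all inequalities in \eqref{eq:asymptotic} hold once $\eta$ is small enough in terms of $b$, $c$ and $\varepsilon$.
\end{proof}

\section{Nica-Toeplitz algebras over right LCM semigroups}

In this section we return to the setting of \cite{KL1}. Thus each $pP\cap qP$ is empty or principal, and $\KK$ is \emph{well-aligned}: if $a\in\KK(p,q)$, $b\in\KK(s,v)$ and $qP\cap sP=rP$, then $(a\otimes1_{q^{-1}r})(b\otimes1_{s^{-1}r})$ belongs to $\KK$. A representation $\Phi$ is \emph{Nica covariant} if $\Phi(a)\Phi(b)$ is the image of this element, and is zero when $qP\cap sP=\emptyset$. The algebra $\NT_\LL(\KK)$ is the quotient of $\TT$ universal for such representations, $\Phi\rtimes P$ denotes the induced homomorphism on it, and $\NT^r_\LL(\KK)=\TT^r$. So a Nica covariant $\Phi$ generates an exotic Nica-Toeplitz algebra exactly when it dominates $T$.

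For $\Phi$ acting on $H$, let $Q_{\langle q\rangle}^\Phi$ be the projection onto $\clsp\{\Phi(\KK(w,w))H:w\in qP\}$. A Nica covariant $\Phi$ is \emph{Toeplitz covariant} if
$$
\Phi(\KK(p,p))\cap\clsp\{\Phi(\KK(q_i,q_i)):1\le i\le n\}=0
$$
whenever $q_1,\dots,q_n\not\le p$. It satisfies \emph{condition} (C) if, for all such $p$ and $q_i$, the map $a\mapsto\Phi(a)\prod_i(1-Q^\Phi_{\langle q_i\rangle})$ is injective on $\KK(p,p)$. Clearly (C) implies injectivity and Toeplitz covariance.

\begin{lem}\label{dictionary}
\textnormal{(a)} If $\Phi$ is Nica covariant, then $\Phi(\DD)=\clsp\bigcup_p\Phi(\KK(p,p))$ and
$$
L_p^\Phi=\clsp\{\Phi(\KK(s,q)):s,q\in P,\ q\not\le p\}.
$$
Moreover, $\Phi$ is proper if and only if it is injective and Toeplitz covariant.

\textnormal{(b)} If $\rho$ is an injective orthogonal representation, then $\Ind\rho$ is Nica covariant and satisfies \textnormal{(C)}.
\end{lem}
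\begin{proof}
Let $a$ and $b$ be as above. If $qP\cap sP=\emptyset$, the two-letter word $(a,b)$ has empty domain. Otherwise it has the same degree and coefficients as the letter $(a\otimes1_{q^{-1}r})(b\otimes1_{s^{-1}r})$. By \eqref{induced}, $\Ind\rho$ is therefore Nica covariant. If $q\not\le p$, then $Q_{\langle q\rangle}^{\Ind\rho}$ vanishes on $H_p$, where $\KK(p,p)$ acts through $\rho$. This proves (b).

By induction, a Nica covariant $\Phi$ maps each word to zero or to the image of a letter of the same degree. This gives the two formulas in (a). In particular, the image of $\DD$ in $\NT_\LL(\KK)$ is the core in the sense of \cite{KL1}. By \cite[Corollaries 6.3 and 6.4]{KL1}, $T\rtimes P$ is injective on this core, and $\Phi\rtimes P$ is injective on it if and only if $\Phi$ is injective and Toeplitz covariant. Apply Proposition~\ref{core}.
\end{proof}

\begin{thm}\label{LCM theorem}
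Let $\KK$ be a well-aligned ideal in a right-tensor $C^*$-precategory over a right LCM semigroup.

\textnormal{(a)} A Nica covariant representation $\Phi$ is injective and Toeplitz covariant if and only if it satisfies \textnormal{(C)} when $C^*(\Phi(\KK))$ acts in its universal representation.

\textnormal{(b)} The following are equivalent:
\begin{itemize}
\item[(i)] every Nica covariant representation satisfying \textnormal{(C)} generates an exotic Nica-Toeplitz algebra;
\item[(ii)] a Nica covariant representation generates an exotic Nica-Toeplitz algebra if and only if it is injective and Toeplitz covariant;
\item[(iii)] the equivalent conditions of Theorem~\ref{uniqueness} hold.
\end{itemize}

\textnormal{(c)} These conditions hold if $\KK$ is asymptotically aperiodic. That is the case if $P^*=\{e\}$, and more generally if $P^*$ acts aperiodically on $\KK$. If $\theta:P\to G$ is a unital embedding in a group, asymptotic aperiodicity is equivalent to aperiodicity of the Fell bundle $\B^\theta$ of \cite[Proposition 8.3]{KL1}.
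\end{thm}
\begin{proof}
(a) The `if' part is clear. Let $\Phi$ be proper and act in the universal representation. By Theorem~\ref{norm formula}, $\KK(p,p)$ acts faithfully on $W_p$. If $q\not\le p$, then $t(\KK(w,w))\subseteq L_p$ for all $w\in qP$, so $Q^\Phi_{\langle q\rangle}W_p=0$. Hence (C) holds.

(b) Lemma~\ref{dictionary}(a) gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is clear. By Lemma~\ref{dictionary}(b), condition (i) implies condition (ii) of Theorem~\ref{uniqueness}.

(c) The first two claims follow from Theorem~\ref{cp theorem} and Remark~\ref{aperiodic case}. Since $T\rtimes P$ is injective on the core, we may identify the fibre $B_g^\theta$ with $\clsp\{T(\KK(p,q)):\theta(p)\theta(q)^{-1}=g\}$. Then $B_e^\theta=T(\DD)$. For $p\ne q$ the map $\sigma_{p,q}$ has no fixed points, so every $E_w$ vanishes on $B_g^\theta$ for $g\ne e$.

Suppose that $\B^\theta$ is aperiodic. Let $\psi$ be as in Theorem~\ref{cp theorem}(iii), and let $z\in C_c(\B^\theta)$ with $\|z_e\|=1$. Lemma~\ref{shrinking}(c), applied to $z_e^*z$, gives $\|\psi(z)\|\ge1\ge\|E_p(z)\|$. So $\KK$ is asymptotically aperiodic. Conversely, if $\KK$ is asymptotically aperiodic, then Lemma~\ref{Kishimoto} applies to every $D$ and every letter in $\KK(p,q)$, $p\ne q$. By Lemma~\ref{shrinking}(b) its conclusion passes to finite sums of letters, and by continuity to all of $B_g^\theta$, $g\ne e$.
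\end{proof}

Recall that $\KK$ is \emph{amenable} if $T\rtimes P$ is injective. As $T$ itself is injective and Toeplitz covariant, we get the following.

\begin{cor}[Uniqueness Theorem II]
The homomorphism $\Phi\rtimes P$ is injective for every injective, Nica and Toeplitz covariant $\Phi$ if and only if $\KK$ is amenable and has the uniqueness property. In particular, if $\KK$ is amenable and $P^*$ is trivial or acts aperiodically, then a Nica covariant $\Phi$ induces a faithful representation of $\NT_\LL(\KK)$ if and only if it is injective and Toeplitz covariant.
\end{cor}

Under a finiteness assumption, invariance of ideals is automatic.

\begin{prop}
Suppose that $\KK\otimes1\subseteq\KK$ and $P\setminus P^*=q_1P\cup\dots\cup q_nP$ for some $n\ge0$. Then every ideal of $C^*(\UU)$ is invariant. So $\KK$ has the uniqueness property if and only if every ideal of $C^*(\UU)$ that meets $U_e$ trivially lies in $\ker\Lambda$.
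\end{prop}
\begin{proof}
Let $F$ run through the non-empty subsets of $\{1,\dots,n\}$ for which $\bigcap_{i\in F}q_iP$ is non-empty, and write this intersection as $r_FP$. For an orthogonal representation $\rho$ and $a\in\KK(px,p)$, formula \eqref{induced} and the inclusion-exclusion principle give
$$
\Ind\rho(a)-\rho(a)=\sum_F(-1)^{|F|+1}\Ind\rho(a\otimes1_{r_F})\in L_p^{\Ind\rho}.
$$
So $\Ind\rho(b)\in L_p^{\Ind\rho}$ for every $b\in C^*(\B^{(p)})$ with $\rho(b)=0$.
\end{proof}

\section{Product systems and twisted semigroup $C^*$-algebras}\label{examples}

Now $P$ is again any left cancellative semigroup. Let $X=\bigsqcup_{p\in P}X_p$ be a product system with coefficient algebra $A$, in the sense of \cite{F}. By \cite[Section 2.1]{KL2}, the spaces $\KK_X(p,q):=\KK(X_q,X_p)$ form an ideal in a right-tensor $C^*$-precategory of adjointable operators, and right-tensor representations of $\KK_X$ correspond to representations of $X$. The fibres $X_x$, $x\in P^*$, form a saturated Fell bundle \cite[Section 1.2]{KL2}. In particular, $A$ acts on them by compact operators, so \eqref{standing} holds. This Fell bundle is $\B^{(e)}$.

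We have $\KK_X(p,q)=\clsp\,\KK_X(p,e)\KK_X(e,q)$. Therefore $T$ has the same kernel as the usual Fock representation on $\bigoplus_pX_p$, and the hereditary subalgebra $\VV_e$ is full in $\VV$. By Theorem~\ref{norm formula}, properness, invariance and conditions (ii)--(iv) of Theorem~\ref{domination} need only be checked at $p=e$.

Let $\mathcal N$ be the filter on $P$ generated by the complements of the constructible right ideals different from $P$. Every set in $\mathcal N$ contains $P^*$.

\begin{cor}\label{product systems}
Let $X$ be a product system over a left cancellative semigroup $P$.

\textnormal{(a)} A representation of the Fock algebra of $X$ is faithful if and only if it is faithful on the $C^*$-subalgebra generated by the core and the fibres $X_x$, $x\in P^*$.

\textnormal{(b)} If $\{X_x\}_{x\in P^*}$ is aperiodic, for instance if $P^*=\{e\}$, then $\KK_X$ has the uniqueness property.

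\textnormal{(c)} Suppose that all left actions are injective. Suppose also that for every finite $S\subseteq P^*\setminus\{e\}$, each set in $\mathcal N$ contains an element $s$ with $xsP\ne sP$ for all $x\in S$. Then $\KK_X$ is asymptotically aperiodic.
\end{cor}
\begin{proof}
Part (a) is the equivalence of (i) and (ii) in Theorem~\ref{domination}. In (b), Lemma~\ref{shrinking}(c) shows that ideals of $\VV_e$ meeting $A$ trivially lie in $\ker\Lambda$, so Theorem~\ref{uniqueness} applies.

For (c), take $p,b,c,\varepsilon$ as in Definition~\ref{asymptotic}. If $p\notin\dom\ba$, then $\{s:ps\in\dom\ba\}$ is a constructible right ideal different from $P$. Hence $\|E_{ps}(c)\|\to0$ along $\mathcal N$. Choose $s$ such that $\|E_{ps}(c)\|<\varepsilon$ and $xsP\ne sP$ for all $x\ne e$ in the support of $b$. Then $b_y^s=0$ for $y\ne e$, and $b_e^s=b_e\otimes1_s$ is a positive operator of norm one on $X_{ps}$. So a suitable $d$ exists.
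\end{proof}

We finish by computing the invariant ideals in a class where aperiodicity fails. Let $\omega:P\times P\to\mathbb T$ be a normalised $2$-cocycle. Let $X^\omega$ be the product system with fibres $\C v_p$ and multiplication $v_pv_q=\omega(p,q)v_{pq}$. Then $\KK_{X^\omega}(p,q)$ is spanned by a matrix unit $e_{p,q}$, and
$$
e_{p,q}\otimes1_r=\omega(p,r)\overline{\omega(q,r)}\,e_{pr,qr}.
$$
Suppose that $P^*$ is central in $P$, and put $\chi_s(x):=\omega(x,s)\overline{\omega(s,x)}$. Then $v_xv_s=\chi_s(x)v_sv_x$, so each $\chi_s$ is a character of $P^*$. For an abelian group, the next statement is Kleppner's criterion \cite{Kle} for simplicity of a twisted group algebra.

\begin{thm}\label{Kleppner}
If $P^*$ is central in $P$, then $\KK_{X^\omega}$ has the uniqueness property if and only if there is no $x\in P^*\setminus\{e\}$ such that $\chi_s(x)\to1$ along $\mathcal N$.
\end{thm}
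\begin{proof}
The algebra $\VV_e=C^*(P^*,\omega)$ is generated by the unitaries $e_{x,e}$. Let $\gamma$ be the dual action of the compact group $\widehat{P^*}$ on it. For an orthogonal representation $\rho$, the operator $\Ind\rho(e_{x,e})$ preserves each $H_s$ and acts on it as $\omega(x,s)\rho(e_{sx,s})$. Conjugation by the unitary $\rho(e_{s,e}):H_e\to H_s$ turns this into
$$
\omega(x,s)\,\rho\big((e_{e,s}\otimes1_x)e_{sx,e}\big)=\chi_s(x)\rho(e_{x,e}).
$$
So $\Ind\rho(b)|_{H_s}$ is unitarily equivalent to $\rho(\gamma_{\chi_s}(b))|_{H_e}$ for all $b\in\VV_e$.

If $\ba$ is a word in matrix units, then $\Ind\rho(\ba^*\ba)$ is the projection onto the sum of the $H_s$ with $s\in\dom\ba$. Finite suprema of these projections, with $e\notin\dom\ba$, form an approximate unit of $\Ind\rho(I_e)$. Let $\Gamma\subseteq\widehat{P^*}$ be the set of cluster points of $\chi_s$ along $\mathcal N$. By \eqref{distance} and compactness,
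$$
\dist(\Ind\rho(b),L_e^{\Ind\rho})=\limsup_{\mathcal N}\|\rho(\gamma_{\chi_s}(b))\|=\max_{\chi\in\Gamma}\|\rho(\gamma_\chi(b))\|.
$$
Thus $\I$ is invariant if and only if $\I_e:=\I\cap\VV_e$ is preserved by $\gamma_\chi$ for all $\chi\in\Gamma$. Equivalently, it is preserved by the closed subsemigroup $\Gamma'$ generated by $\Gamma$, which is a group by compactness. The annihilator of $\Gamma'$ is
$$
Z:=\{x\in P^*:\chi_s(x)\to1\text{ along }\mathcal N\}.
$$

Suppose that $Z=\{e\}$, so that $\Gamma'=\widehat{P^*}$. Let $\I$ be invariant with $\I\cap U_e=0$. Averaging over $\gamma$ gives $E(\I_e)\subseteq\I_e\cap\C1=0$. So $\I\subseteq\ker\Lambda$.

Suppose that $x\in Z\setminus\{e\}$. Every set in $\mathcal N$ contains $P^*$, so $\chi_y(x)=1$ for all $y\in P^*$, and $e_{x,e}$ is central in $\VV_e$. For $\lambda$ in its spectrum, $e_{x,e}-\lambda1$ generates an ideal of $\VV_e$ that does not contain $1$. This ideal is preserved by $\Gamma$, and it is not contained in $\ker\Lambda$ because $E(e_{x,e}-\lambda1)\ne0$. In both cases Theorem~\ref{uniqueness} completes the proof.
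\end{proof}

\begin{ex}
Consider the right LCM semigroup $P=\Z\times[0,\infty)$, with $P^*=\Z\times\{0\}$. For a group homomorphism $\kappa:\R\to\mathbb T$ put $\omega((m,s),(n,r)):=\kappa(r)^m$. The filter $\mathcal N$ is generated by the sets $\Z\times[0,r)$, $r>0$, and $\chi_{(n,r)}(m,0)=\kappa(r)^m$. By Theorem~\ref{Kleppner}, the uniqueness property holds if and only if $\kappa^m$ is discontinuous for every $m\ne0$. So it fails for all continuous $\kappa$, and it holds for $\kappa=\exp(i\ell)$ with $\ell:\R\to\R$ additive and discontinuous.

For every $\kappa$ the units commute with the core of the Nica-Toeplitz algebra. Also, $\KK_{X^\omega}$ is never asymptotically aperiodic: for $b=e_{e,e}+e_{x,e}$ with $x\neq e$, we have $\|(d\otimes1_x)b_x^sd\|=1$ for all $s$ and $d$. Hence uniqueness can hold when all of the hypotheses (1)--(3) fail, and the word `invariant' cannot be omitted from Theorem~\ref{uniqueness}(iii).
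\end{ex}

\end{document}
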